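\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Ci}{C^\infty}
\newcommand{\SCi}{SC^\infty}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{Inf}}
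\newcommand{\MdR}{\mathcal{M}_{dR}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The de Rham stack and $\cD$-modules via Taylor's formula]{Quasi-coherent sheaves on the de Rham stack and $\cD$-modules on supermanifolds, via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi proved that, for every smooth supermanifold $\cM$, the $\infty$-category of quasi-coherent sheaves on the de Rham stack $\MdR$, formed in derived differential supergeometry, is equivalent to the $\infty$-category of $\cD_\cM$-modules. We give a short direct proof, for unbounded complexes and with no compactness or finiteness hypotheses.

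The equivalence is the tensor product with an explicit bimodule, whose value on a nilpotent thickening $T$ is the sheaf of differential operators from $\cO_\cM$ to $\cO_T$. Taylor's formula shows that this bimodule corepresents pullback to $\cM$, and the theorem follows. The argument uses no monads or comonads, no module sheaves on the big site, and no infinite-dimensional manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A flat connection identifies the fibers of a vector bundle over any two infinitesimally close points, and the identification is given by Taylor's formula. Grothendieck made this the definition of a \emph{crystal}, and showed that on a smooth variety in characteristic zero, crystals are modules over the sheaf of differential operators \cite{Gro,BO}. Following Simpson \cite{Sim}, one now regards crystals as quasi-coherent sheaves on the \emph{de Rham stack}. The comparison at the level of $\infty$-categories is proved by Gaitsgory and Rozenblyum \cite{GR} using ind-coherent sheaves. See \cite{Jiang} for another algebraic treatment, and \cite{Dang} for algebraic superschemes.

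For a smooth supermanifold $\cM$, the equivalence $\QC(\MdR)\simeq\DMod(\cM)$ is the main theorem of Carchedi's paper \cite{Car}, which contains the only earlier proof we know of. That proof embeds quasi-coherent sheaves in module sheaves on the big site \cite[\S\S8--9]{Car}, and describes the latter on $\MdR$ as coalgebras for the jet comonad. It then establishes a theorem transporting homotopy coherent comonads and their coalgebras along a coreflection \cite[\S13]{Car}. Finally, it checks the hypotheses of that theorem on all iterates of the jet functor, and identifies the resulting comonad with coinduction along $\cO_\cM\to\cD_\cM$ \cite[\S14]{Car}.

In this article we write the equivalence down. For a nilpotent thickening $T$ of the manifold underlying $\cM$, let $\cB_T$ be the sheaf of differential operators $\cO_\cM\to\cO_T$. It is a right $\cD_\cM$-module by precomposition, and it is functorial in $T$ by postcomposition. These structures commute strictly, so the formula
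\[
\cN\longmapsto\bigl(\cB_T\otimes_{\cD_\cM}\cN\bigr)_T
\]
defines a functor with no coherence data left to construct. This functor is an equivalence because the partial derivatives $\partial^\alpha/\alpha!$ are dual to the monomials $t^\alpha$ of a Taylor series. None of the steps listed in the previous paragraph is needed, and from \cite{Car} we take only definitions.

The ingredients have classical sources. Our category of thickenings is a variant of Grothendieck's infinitesimal site, and $\cB_T$ is the transfer bimodule of $\cD$-module theory \cite[\S1.3]{HoTaTa}. Our key computation is a dual form of Grothendieck's linearization \cite{Gro}, \cite[\S6]{BO}. In the language of \cite[\S\S3, 5]{GR}, it says that $\cB$ is the crystal induced from $\cO_\cM$. That de Rham stacks are controlled by underived schemes is known in algebraic geometry \cite[\S1]{GR}, as is the presentation of a formal completion by derived zero loci of powers \cite[\S6]{GRind}, \cite[\S8.1.2]{SAG}. Our contribution is to assemble these ideas into a direct argument in the smooth setting, with proofs of the versions we need.

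\subsection{Organization and Main Results}

Section \ref{sec:setup} fixes the definitions and lists the foundational facts that we use.

In Section \ref{sec:dR} we introduce an ordinary category $\Inf$ of thickenings, all with the same underlying space, and prove:

\begin{proposition*}[Proposition \ref{prop:colim}]
The de Rham stack $\MdR$ is the colimit, in derived stacks, of the thickenings $T\in\Inf$.
\end{proposition*}

Derived algebras play no further role after this point. In Section \ref{sec:D} we construct the bimodule $\cB$, show that it corepresents pullback along $\eta\colon\cM\to\MdR$ (Proposition \ref{prop:key}), and deduce the main result:

\begin{theorem*}[Theorem \ref{thm:main}]
For every supermanifold $\cM$, tensoring with $\cB$ is an equivalence of $\infty$-categories
\[
\DMod(\cM)\xrightarrow{\ \sim\ }\QC(\MdR).
\]
It identifies $\eta^\star$ with the forgetful functor from $\cD_\cM$-modules to $\cO_\cM$-modules.
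\end{theorem*}

\section{The derived topos and quasi-coherent sheaves}\label{sec:setup}

Throughout, $\cM$ is a smooth supermanifold with underlying manifold $M$. Both sides of the theorem turn disjoint unions into products, so we assume that $\cM$ has constant dimension $p|q$. A \emph{chart} is an open part of $\cM$ identified with $\R^{p|q}$.

\subsection{The derived site}

An \textbf{$\SCi$-algebra} is a functor from the category of supermanifolds $\R^{m|n}$ to spaces which preserves finite products. We write $\otimes^\infty$ for the coproduct of such algebras. We use three standard facts.

\begin{itemize}
\item[(A)] The free algebras $\Ci(\R^{m|n})$ generate all $\SCi$-algebras under sifted colimits. The forgetful functor to supercommutative dg-algebras preserves sifted colimits \cite[\S5.5.8]{HTT}.
\item[(B)] The algebra of the derived zero locus of $f\in\Ci(\R^m)$, namely the pushout $\Ci(\R^m)\otimes^\infty_{\Ci(\R)}\R$, is the Koszul complex $\Ci(\R^m)[\xi]$ with $d\xi=f$. This is how the pushout is computed in the dg model of \cite{CR}, \cite[\S2.2]{Nui}.
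\item[(C)] The global sections functor on locally $\SCi$-ringed spaces has a right adjoint $\Spec$. The points of $\Spec A$ are the maps $A\to\R$, the sets $\{a\neq0\}$ form a basis of its topology, and its structure sheaf is the sheafification of $\{a\ne0\}\mapsto A[a^{-1}]$, where $A[a^{-1}]$ is the $\Ci$-localization \cite{Joy}, \cite[\S5.1]{Nui}. The spectrum of $\Ci(\R^{m|n})$ is $\R^{m|n}$.
\end{itemize}

The \textbf{reduction} of $S=\Spec A$ is $S_{red}=\Spec A_{red}$. Here $A_{red}$ is the quotient of the even part of $\pi_0A$ by the ideal of elements whose germ at every point is nilpotent. Thus $S_{red}$ is the space $|S|$, equipped with $\pi_0\cO_S$ modulo its locally nilpotent sections. Indeed, odd sections are nilpotent, and an even nilpotent germ comes from the ideal just described: represent it by an element of $\pi_0A$, and multiply by a bump function with small support.

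As in \cite[\S7]{Car}, fix any small full subcategory $\sS$ of the spectra of $\SCi$-algebras which contains the spectra of finitely presented algebras and is closed under finite limits, retracts, truncations, reduction and open coverings. The \textbf{derived topos} $\bH$ is the $\infty$-topos of sheaves on $\sS$ for the open covering topology. As in any $\infty$-topos, colimits in $\bH$ commute with base change, filtered colimits commute with finite limits, and base change along an effective epimorphism detects equivalences \cite[6.1.0.6, 7.3.4.7, 6.2.3.16]{HTT}.

By a \textbf{scheme} we mean a locally $\SCi$-ringed space which is locally equivalent to objects of $\sS$. We regard it as an object of $\bH$ through its functor of points. A scheme is \textbf{classical} if its structure sheaf is $0$-truncated. The maps from a classical scheme to any scheme form a set.

\begin{definition}
The \textbf{de Rham stack} of $\cM$ is the sheaf of sets
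\[
\MdR(S)=\Map(S_{red},\cM),\qquad S\in\sS.
\]
Restriction to $S_{red}$ defines a map $\eta\colon\cM\to\MdR$.
\end{definition}

\subsection{Quasi-coherent sheaves}

For a space $X$, let $\Sh(X)$ be the symmetric monoidal $\infty$-category of sheaves on $X$ with values in unbounded complexes of real super vector spaces. Ordinary sheaves, algebras and bimodules are placed in degree zero. Tensor products and sections are derived. For an algebra $\mathcal{R}$ in $\Sh(X)$, we write $\Mod(\mathcal{R})$ for its $\infty$-category of left modules.

\begin{definition}
The $\infty$-category of \textbf{quasi-coherent sheaves} on $Y\in\bH$ is
\[
\QC(Y)=\lim_{S\to Y,\ S\in\sS}\Mod(\cO_S).
\]
Pullback along a map $f$ is denoted by $f^\star$. We reserve $f^*$ for pullback of functions.
\end{definition}

Sheaves of modules glue along open coverings. Hence $\QC$ carries colimits in $\bH$ to limits, and $\QC(Y)=\Mod(\cO_Y)$ for a scheme $Y$. Each $\QC(Y)$ is stable and presentable, and pullbacks preserve colimits.

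Given $\cE,\cF\in\QC(Y)$ and a map $Z\to Y$, let $\RHom_Z(\cE,\cF)$ be the mapping complex, with its even and odd parts, between the pullbacks of $\cE$ and $\cF$ to $Z$. Put $\Gamma(Z,\cF)=\RHom_Z(\cO,\cF)$. Mapping complexes in a limit of $\infty$-categories are limits of mapping complexes, so
\begin{equation}\label{eq:descent}
Z\mapsto\RHom_Z(\cE,\cF)\quad\text{carries colimits in $\bH/Y$ to limits.}
\end{equation}

\subsection{Differential operators}

Let $z=(z_1,\dots,z_{p+q})$ be the coordinates of a chart, the first $p$ being even. Multi-indices $\alpha$ range over $\mathbb{N}^p\times\{0,1\}^q$. Put $\partial^{[\alpha]}=\pm\partial^\alpha/\alpha!$, with the signs chosen so that the Taylor series of $f(z+t)$ is $\sum_\alpha t^\alpha\,(\partial^{[\alpha]}f)(z)$.

\begin{definition}
The \textbf{sheaf of differential operators} $\cD_\cM$ is the sheaf of $\R$-linear endomorphisms of $\cO_\cM$ which are locally of the form $\sum f_\alpha\partial^{[\alpha]}$, with finitely many terms. We put $\DMod(\cM)=\Mod(\cD_\cM)$.
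\end{definition}

\begin{remark}
This is the usual sheaf of operators locally of finite order, and it is the ring appearing in the main theorem of \cite{Car}. That paper also describes it as an internal Hom on the big site, in order to define differential operators on general stacks. We neither use nor reprove that description.
\end{remark}

\section{The de Rham stack and infinitesimal thickenings}\label{sec:dR}

\subsection{The formal disk}

For $k\geq1$, let $\bbD_k\in\sS$ be the derived zero locus of $t^k\colon\R\to\R$.

\begin{lemma}\label{lem:product}
For every $S\in\sS$,
\[
S\times\R^{0|1}\simeq\bigl(|S|,\ \cO_S\otimes_\R\R[\theta]\bigr),\qquad
S\times\bbD_k\simeq\bigl(|S|,\ \cO_S\otimes_\R\R[t]/(t^k)\bigr).
\]
In particular, these products are classical when $S$ is.
\end{lemma}

\begin{proof}
Let $W$ be the algebra defining $\R^{0|1}$ or $\bbD_k$. We claim that the natural map $A\otimes_\R W\to A\otimes^\infty W$ is an equivalence for every $\SCi$-algebra $A$. By (A), we may take $A=\Ci(\R^{m|n})$. For $W=\R[\theta]$, the claim is then the definition of $\Ci(\R^{m|n+1})$.

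Knowing this for all $A$, we may split off the odd variables in the other case, and assume $n=0$. By (B), $A\otimes^\infty W$ is the Koszul complex of $t^k\in\Ci(\R^m\times\R)$. This element is not a zero divisor, and the quotient by it is $A[t]/(t^k)$ by Taylor's theorem. The case $m=0$ gives $W=\R[t]/(t^k)$, and the claim follows.

Finally, write $S=\Spec A$. Since $\Spec W$ has a single point, the lemma follows by applying the claim to the localizations $A[a^{-1}]$ and sheafifying.
\end{proof}

\begin{lemma}\label{lem:disk}
The map $\colim_k\bbD_k\to\R$ in $\bH$ is the inclusion of the subsheaf of those maps $S\to\R$ which vanish on $S_{red}$.
\end{lemma}

\begin{proof}
We may regard $\bbD_k$ as the derived intersection of the graphs of $t^k$ and $0$ in $\R^2$. The map $(t,s)\mapsto(t,ts)$ then induces a map $\bbD_k\to\bbD_{k+1}$ over $\R$. By Lemma \ref{lem:product} there is only one such map, the usual inclusion.

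Fix $S\in\sS$ and a point $a$ of the space $R=\Map(S,\R)$. The fiber of $\bbD_k(S)\to R$ over $a$ is the space of paths in $R$ from $a^k$ to $0$. By the previous paragraph, the transition maps between these fibers are given by multiplication by $a$. The colimit of the fibers is therefore a space of paths between two points of
\[
R_a=\colim\bigl(R\xrightarrow{\,a\,}R\xrightarrow{\,a\,}\cdots\bigr).
\]
If $a$ is not nilpotent in $\pi_0R$, all the fibers are empty. If it is nilpotent, then $R_a$ is contractible, and so is the colimit of the fibers. Thus the colimit of the $\bbD_k$ in presheaves is the subpresheaf of $\R$ consisting of the nilpotent functions. Its sheafification is the subsheaf of locally nilpotent functions, and these are the functions vanishing on $S_{red}$.
\end{proof}

\subsection{Thickenings}

\begin{definition}
A \textbf{thickening} of $M$ is a classical scheme $T=(M,\cO_T)$, together with a surjection of sheaves of $\SCi$-algebras $\cO_T\to\Ci_M$ whose kernel is a nilpotent ideal. A morphism of thickenings is a map of schemes restricting to the identity of the manifold $M$. The supermanifold $\cM$ is a thickening. Let $\Inf$ be the category of those thickenings which admit a morphism to $\cM$.
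\end{definition}

A morphism $g\colon T\to\cM$ is not part of the data of an object of $\Inf$. The composite $\eta g\colon T\to\MdR$ does not depend on $g$, because $T_{red}=M$. As $\MdR$ is a sheaf of sets, this defines a functor from the essentially small ordinary category $\Inf$ to $\bH/\MdR$.

Fix $T\in\Inf$ and a morphism $g\colon T\to\cM$ in $\Inf$. Let $I$ be the ideal of the diagonal in $\cM\times\cM$. For $l\ge0$, let $T_l$ be the $l$-th infinitesimal neighborhood of the graph of $g$, that is, the classical closed subscheme of $T\times\cM$ defined by the pullback of $I^{l+1}$ along $g\times\mathrm{id}$. Denote its projections by $u_l\colon T_l\to T$ and $h_l\colon T_l\to\cM$.

Over a chart, $I$ is generated by the differences of the coordinates. We therefore use $t=z-g^*z$ as fiber coordinates on $T\times\R^{p|q}$. Then $T_l$ is cut out of $T\times\bbD_{l+1}^p\times\R^{0|q}$ by the monomials in $t$ of degree $l+1$. It is thus locally the truncation of a finite limit in $\sS$, hence a scheme, and Lemma \ref{lem:product} gives
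\begin{equation}\label{eq:Tl}
\cO_{T_l}=\cO_T[t]/(t)^{l+1}=\bigoplus_{|\alpha|\le l}t^\alpha\,\cO_T,
\qquad t=h_l^*z-u_l^*g^*z.
\end{equation}
In particular $T_l$ is an object of $\Inf$, and $u_l$ and $h_l$ are morphisms of $\Inf$.

\begin{proposition}\label{prop:fiber}
The maps $(u_l,h_l)$ induce an equivalence
\[
\colim_l T_l\xrightarrow{\ \sim\ }T\times_{\MdR}\cM .
\]
\end{proposition}

\begin{proof}
The assertion is local on $T$, so we may restrict to an open part $S\in\sS$ of $T$ lying over a chart. Since $\MdR$ is a sheaf of sets, $S\times_{\MdR}\cM$ is the subsheaf of $S\times\cM$ consisting of those $(u,h)\colon S'\to S\times\cM$ for which $gu$ and $h$ agree on $S'_{red}$. Such an $h$ lands in the chart, and the condition says that $t=h^*z-u^*g^*z$ vanishes on $S'_{red}$. This is automatic for the odd coordinates. By Lemma \ref{lem:disk}, the coordinates $t$ therefore give
\[
S\times_{\MdR}\cM\simeq\colim_k\ S\times\bbD_k^p\times\R^{0|q}.
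\]
By Lemma \ref{lem:product}, the $k$-th term is the classical scheme with structure sheaf $\cO_S[t]/(t_1^k,\dots,t_p^k)$. The ideals $(t_1^k,\dots,t_p^k)$ and the ideals $(t)^{l+1}$ are mutually cofinal, so the result follows from \eqref{eq:Tl}.
\end{proof}

\begin{proposition}\label{prop:colim}
The map $\colim_{T\in\Inf}T\to\MdR$ is an equivalence in $\bH$.
\end{proposition}

\begin{proof}
First, $\eta$ is an effective epimorphism. Indeed, a map $S_{red}\to\cM$ locally lands in a chart, where it is given by $p$ functions on $S_{red}$. These lift locally to even functions on $S$, and we may send the odd coordinates to zero.

Let $y$ be the Yoneda embedding of $\Inf$ into presheaves of spaces. Let $L\colon\Psh(\Inf)\to\bH/\MdR$ be the colimit-preserving functor with $L(yT)=T$. Its value on the terminal presheaf is $L(*)=\colim_{T}T$. Consider the natural map
\[
c_P\colon L(P\times y\cM)\longrightarrow L(P)\times_{\MdR}\cM .
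\]
Given morphisms $u\colon T'\to T$ and $h\colon T'\to\cM$ in $\Inf$, the map $(gu,h)$ pulls $I$ back into the kernel of $\cO_{T'}\to\Ci_M$, which is nilpotent. So $(u,h)$ factors uniquely through $T_l$ for large $l$. This shows that $yT\times y\cM=\colim_l yT_l$, and hence $c_{yT}$ is an equivalence by Proposition \ref{prop:fiber}.

The source and target of $c_P$ preserve colimits in $P$, so $c_P$ is an equivalence for every $P$. For $P=*$, this says that $L(*)\to\MdR$ becomes an equivalence after base change along $\eta$. It is therefore an equivalence.
\end{proof}

For $\cF\in\QC(\MdR)$, write $\cF_T\in\Mod(\cO_T)$ for its pullback to $T\in\Inf$. Thus $\cF_\cM=\eta^\star\cF$. The sheaves $\cO_T$ form a commutative algebra $\cO_\bullet$ in $\Fun(\Inf^{op},\Sh(M))$, where the tensor product is computed objectwise.

\begin{corollary}\label{cor:crystal}
The functor $\cF\mapsto(\cF_T)_T$ identifies $\QC(\MdR)$ with the full subcategory of those $\cO_\bullet$-modules in $\Fun(\Inf^{op},\Sh(M))$ for which
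\begin{equation}\label{eq:cartesian}
\cO_{T'}\otimes_{\cO_T}\cF_T\to\cF_{T'}\quad\text{is an equivalence for every $T'\to T$.}
\end{equation}
\end{corollary}

\begin{proof}
Proposition \ref{prop:colim} gives $\QC(\MdR)\simeq\lim_T\Mod(\cO_T)$. The statement is the description of this limit by coCartesian sections \cite[3.3.3.2]{HTT}.
\end{proof}

\section{The transfer bimodule and $\cD$-modules}\label{sec:D}

From now on we write $\cD=\cD_\cM$.

\subsection{The transfer bimodule}

Let $g,h\colon T\to\cM$ be two morphisms in $\Inf$. Over a chart, the differences $h^*z_i-g^*z_i$ lie in a nilpotent ideal. Pulling back Taylor's formula along $(g,h)$ therefore kills the remainder term of any large enough order. We obtain an equality of maps $\cO_\cM\to\cO_T$, with finitely many nonzero terms:
\begin{equation}\label{eq:taylor}
h^*=\sum_\alpha\,(h^*z-g^*z)^\alpha\cdot g^*\circ\partial^{[\alpha]}.
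\end{equation}

The ordinary sheaf $\sHom_\R(\cO_\cM,\cO_T)$ of $\R$-linear maps of either parity is an $(\cO_T,\cD)$-bimodule, with $\cO_T$ acting by multiplication and $\cD$ by precomposition.

\begin{definition}
The \textbf{transfer bimodule} $\cB_T$ is the sub-bimodule of $\sHom_\R(\cO_\cM,\cO_T)$ generated by $g^*$, where $g\colon T\to\cM$ is a morphism in $\Inf$.
\end{definition}

\begin{lemma}\label{lem:basis}
The sheaf $\cB_T$ does not depend on $g$. Over a chart, and for any $g$, it is a free $\cO_T$-module with basis $e_\alpha=g^*\circ\partial^{[\alpha]}$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $h^*$ lies in the bimodule generated by $g^*$, and vice versa. The $e_\alpha$ span $\cB_T$, because $g^*\circ(f\partial^{[\alpha]})=g^*(f)\,e_\alpha$. Suppose that $\sum a_\alpha e_\alpha=0$ is a nontrivial finite relation, and choose $\beta$ with $a_\beta\ne0$ and $|\beta|$ minimal. Applying the relation to the function $z^\beta$ gives $a_\beta=0$, a contradiction.
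\end{proof}

Taking $g=\mathrm{id}$ shows that $\cB_\cM=\cD$. For a morphism $u\colon T'\to T$, postcomposition with $u^*$ gives a map $\cB_T\to\cB_{T'}$. In this way the $\cB_T$ form a strict diagram of ordinary bimodules. They thus define an $(\cO_\bullet,\cD)$-bimodule $\cB$ in $\Fun(\Inf^{op},\Sh(M))$, where $\cD$ is regarded as a constant diagram. The map $\cB_T\to\cB_{T'}$ carries the basis attached to $g$ to the basis attached to $gu$. Hence $\cB$ satisfies \eqref{eq:cartesian}.

For $\cN\in\DMod(\cM)$, again regarded as a constant diagram, we can form the relative tensor product $\cB\otimes_\cD\cN$ \cite[\S4.4]{HA}. It is computed objectwise, and by associativity it also satisfies \eqref{eq:cartesian}. Corollary \ref{cor:crystal} therefore allows the following definition.

\begin{definition}
The functor $\Phi\colon\DMod(\cM)\to\QC(\MdR)$ is given by
\[
\Phi(\cN)_T=\cB_T\otimes_\cD\cN .
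\]
\end{definition}

This functor involves no choices. It is linear over complexes of super vector spaces, it preserves colimits, and it sends $\cD$ to $\cB$. Since $\cB_\cM=\cD$, the composite $\eta^\star\Phi$ is the forgetful functor $\Mod(\cD)\to\Mod(\cO_\cM)$.

\subsection{The equivalence}

For an open set $U\subseteq M$, put $\cU=\cM|_U$. Then $\cU_{dR}\subseteq\MdR$ is the subsheaf of those maps $S_{red}\to\cM$ which land in $U$. Its base change to a thickening $T$ is $T|_U$, so Proposition \ref{prop:colim} gives
\begin{equation}\label{eq:open}
\cU_{dR}\simeq\colim_{T\in\Inf}\,T|_U .
\end{equation}

\begin{proposition}\label{prop:key}
For every $\cF\in\QC(\MdR)$ and every open $U\subseteq M$, pulling back along $\eta$ and evaluating at the section $1$ of $\cB_\cM=\cD$ gives an equivalence
\[
\RHom_{\cU_{dR}}(\cB,\cF)\xrightarrow{\ \sim\ }\Gamma(U,\cF_\cM).
\]
\end{proposition}

\begin{proof}
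For $Z\in\bH/\MdR$, put $\widetilde Z=Z\times_{\MdR}\cM$. The section $1\colon\cO_\cM\to\eta^\star\cB$ pulls back to $\widetilde Z$, and gives a map
\[
\mathrm{ev}_Z\colon\RHom_Z(\cB,\cF)\longrightarrow\RHom_{\widetilde Z}(\cB,\cF)\longrightarrow\Gamma(\widetilde Z,\cF),
\]
natural in $Z$. We must show that it is an equivalence for $Z=\cU_{dR}$. Since $Z\mapsto\widetilde Z$ preserves colimits, \eqref{eq:descent} shows that the source and target of $\mathrm{ev}_Z$ carry colimits in $Z$ to limits. By \eqref{eq:open}, it is enough to treat $Z=T|_U$. Passing to the \v{C}ech nerve of an open covering, we may also assume that $U$ lies in a chart.

Choose $g\colon T\to\cM$, and put $V=H^*\Gamma(U,\cF_T)$. By Lemma \ref{lem:basis}, the map $\varphi\mapsto(\varphi(e_\alpha))_\alpha$ is an isomorphism
\[
H^*\RHom_Z(\cB,\cF)\cong\prod_\alpha V,
\]
where products are taken degreewise and the factor indexed by $\alpha$ is shifted by the parity of $e_\alpha$.

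On the other side, $\widetilde Z\simeq\colim_lT_l|_U$ by Proposition \ref{prop:fiber}, so that $\Gamma(\widetilde Z,\cF)\simeq\lim_l\Gamma(U,\cF_{T_l})$. By \eqref{eq:cartesian} for $u_l$, together with \eqref{eq:Tl},
\[
H^*\Gamma(U,\cF_{T_l})=\bigoplus_{|\alpha|\le l}t^\alpha V .
\]
The transition maps are the projections. They are surjective, so $\lim^1$ vanishes and
\[
H^*\Gamma(\widetilde Z,\cF)\cong\prod_\alpha t^\alpha V .
\]

It remains to compute the map between these two products. The projection $\widetilde Z\to\cM$ restricts to $h_l$ on $T_l|_U$, so the section $1$ pulls back to the section $h_l^*$ of $\cB_{T_l}$. Taylor's formula \eqref{eq:taylor}, for the pair $gu_l,h_l\colon T_l\to\cM$, reads
\[
h_l^*=\sum_{|\alpha|\le l}t^\alpha\cdot u_l^*\circ e_\alpha .
\]
The pullback of $\varphi$ to $T_l|_U$ is its $\cO_{T_l}$-linear extension. Hence, with Koszul signs,
\[
\mathrm{ev}_Z(\varphi)=\bigl(\pm\,t^\alpha\varphi(e_\alpha)\bigr)_\alpha ,
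\]
and $\mathrm{ev}_Z$ is an isomorphism on cohomology.
\end{proof}

\begin{theorem}\label{thm:main}
For every supermanifold $\cM$, the functor
\[
\Phi\colon\DMod(\cM)\longrightarrow\QC(\MdR)
\]
is an equivalence of $\infty$-categories, and $\eta^\star\Phi$ is the forgetful functor to $\cO_\cM$-modules.
\end{theorem}

\begin{proof}
The second assertion was noted above. As $\Phi$ is a colimit-preserving functor between presentable $\infty$-categories, it has a right adjoint $\Psi$ \cite[5.5.2.9]{HTT}. We compute the sections of $\Psi\cF$.

For an open inclusion $j\colon U\to M$, let $\cG=j_!(\cD|_U)$ be the extension by zero. Evaluation at $1$ gives $\RHom(\cG,\cN)\simeq\Gamma(U,\cN)$ for every $\cD$-module $\cN$. We have $\Phi(\cG)_T\simeq j_!(\cB_T|_U)$. Hence the map $\Phi\cG\to\cB$ is an equivalence over $\cU_{dR}$, and the restriction map
\[
\RHom_T(\Phi\cG,\cF)\longrightarrow\RHom_{T|_U}(\cB,\cF)
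\]
is an equivalence for each $T$. Take the limit over $T$, using Proposition \ref{prop:colim} and \eqref{eq:open}, and then apply Proposition \ref{prop:key}. This gives
\begin{equation}\label{eq:Psi}
\Gamma(U,\Psi\cF)\simeq\RHom_{\MdR}(\Phi\cG,\cF)\simeq\RHom_{\cU_{dR}}(\cB,\cF)\simeq\Gamma(U,\cF_\cM),
\end{equation}
where the composite of the last two maps applies $\eta^\star$ and evaluates at $1$.

Let $\cF=\Phi\cN$. On sections over $U$, the unit $\cN\to\Psi\Phi\cN$ is the first map in
\[
\RHom(\cG,\cN)\xrightarrow{\ \Phi\ }\RHom_{\MdR}(\Phi\cG,\Phi\cN)\longrightarrow\Gamma(U,\cN).
\]
The second map is an equivalence by \eqref{eq:Psi}. The composite is evaluation at $1$, because $\eta^\star\Phi$ is the forgetful functor, so it too is an equivalence. Therefore the unit is an equivalence.

By a triangle identity, the cofiber $\cE$ of a counit $\Phi\Psi\cF\to\cF$ now satisfies $\Psi\cE=0$. By \eqref{eq:Psi}, $\cE_\cM=0$. Every $T\in\Inf$ maps to $\cM$, so every $\cE_T$ vanishes by \eqref{eq:cartesian}. Thus $\cE=0$, and the counit is an equivalence as well.
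\end{proof}

\begin{remark}
The theorem identifies $\eta^\star\colon\QC(\MdR)\to\QC(\cM)$ with restriction of scalars along $\cO_\cM\to\cD$. Consequently $\eta^\star$ has the left adjoint $\cE\mapsto\Phi(\cD\otimes_{\cO_\cM}\cE)$ and the right adjoint $\cE\mapsto\Phi(R\sHom_{\cO_\cM}(\cD,\cE))$, and it is monadic with monad $\cD\otimes_{\cO_\cM}(-)$. This recovers the descriptions of induced modules and jet modules at the end of \cite[\S14]{Car}.
\end{remark}

\end{document}
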